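\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\medskip}

\title{The fat minor conjecture holds for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Georgakopoulos and Papasoglu conjectured that for every finite graph $H$, a graph with no fat $H$-minor is quasi-isometric to a graph with no $H$-minor. This is false in general, although it holds for some special graphs $H$.

We prove it for every $H$ when the host graph is planar. More precisely, for every $n$ there exists $C$ such that for every $c\ge1$, every planar graph $G$ admits a $(Cc,Cc)$-quasi-isometry to a planar graph all of whose minors with at most $n$ vertices are $c$-fat minors of $G$. It follows that the conjecture holds for string graphs, and that in arbitrary host graphs it holds for every minor-closed class of series-parallel graphs.
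\end{abstract}

\section{Introduction}

Graphs are finite unless we say otherwise. We write $\dist_G$ for the distance in $G$ between two vertices or subgraphs; it is infinite if no path joins them. A map $\phi:V(G)\to V(G')$ is an {\em $(L,C)$-quasi-isometry} if every vertex of $G'$ is within distance $C$ of its image, and for all $u,v\in V(G)$,
$$\dist_{G'}(\phi(u),\phi(v))\le L\dist_G(u,v)+C,\qquad \dist_G(u,v)\le L\dist_{G'}(\phi(u),\phi(v))+C.$$

Fat minors~\cite{bonamy} are the large-scale counterpart of minors. For an integer $c\ge1$, a graph $H$ is a {\em $c$-fat minor} of $G$ if there are pairwise disjoint non-null connected subgraphs $\eta(x)$ of $G$, for $x\in V(H)\cup E(H)$, such that:
\begin{itemize}
\item if $v$ is an end of an edge $e$ of $H$, then some edge of $G$ joins $\eta(v)$ to $\eta(e)$; and
\item $\dist_G(\eta(x),\eta(y))>c$ for every other pair of distinct $x,y$.
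\end{itemize}
A minor of a $c$-fat minor of $G$ is a $c$-fat minor of $G$. So is a $c$-fat minor of a contraction of $G$, because contraction does not increase distances.

A graph that is quasi-isometric to a graph with no $H$-minor has no sufficiently fat $H$-minor. Georgakopoulos and Papasoglu~\cite{gp} proposed the converse.

\begin{thm}\label{conj}
{\bf Fat minor conjecture (false in general):} For every graph $H$ and every $c$, there exist $L,C$ such that every graph $G$ with no $c$-fat $H$-minor admits an $(L,C)$-quasi-isometry to a graph with no $H$-minor.
\end{thm}

The cases in which it has been proved include $H=K_3$~\cite{manning,gp}, stars~\cite{gp}, $K_{2,3}$~\cite{chepoi}, $K_4$ minus an edge~\cite{fuji}, $K_4$~\cite{ajkw} and $K_{2,t}$~\cite{adg1}. When $H$ is a tree, Nguyen, Scott and Seymour~\cite{nss3} obtained a quasi-isometry to a graph of bounded path-width, and so to a graph excluding some larger tree. The exact statement for forests is conjectured in~\cite{abbd}.

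Davies, Hickingbotham, Illingworth and McCarty~\cite{dhim} disproved \ref{conj}. It fails even when $H$ is the octahedron~\cite{adg2}, and for some $H$ one cannot even exclude a larger minor~\cite{ad}. The counterexamples of~\cite{dhim,adg2} are built from the non-planar graphs of~\cite{nss0}, which have bounded tree-width. So neither planarity of $H$ nor bounded tree-width of $G$ rescues the conjecture. We show that planarity of $G$ does, with no restriction on $H$.

\begin{thm}\label{main}
For every graph $H$ there exists $C$ such that for every $c\ge 1$, every planar graph with no $c$-fat $H$-minor admits a $(Cc,Cc)$-quasi-isometry to a planar graph with no $H$-minor.
\end{thm}

In fact one target graph serves for all $H$ of a given size.

\begin{thm}\label{main2}
For every $n$ there exists $C$ with the following property. Let $c\ge1$, and let $G$ be a planar graph that is finite, or connected and locally finite. Then $G$ admits a $(Cc,Cc)$-quasi-isometry to a planar graph $G'$ such that every minor of $G'$ with at most $n$ vertices is a $c$-fat minor of $G$.
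\end{thm}

(An infinite graph is called planar here if it has no $K_5$ or $K_{3,3}$ minor.) Fat minors are preserved by quasi-isometries, with a controlled loss of fatness~\cite{gp}. Hence \ref{main2} has the following consequence.

\begin{thm}\label{cor}
For every finite set $\mathcal H$ of graphs and all $c,L,C$, there exists $C'$ with the following property. If $G$ admits an $(L,C)$-quasi-isometry to a planar graph, and no member of $\mathcal H$ is a $c$-fat minor of $G$, then $G$ admits a $(C',C')$-quasi-isometry to a planar graph with no minor in $\mathcal H$.
\end{thm}

Every minor-closed class is defined by such a set $\mathcal H$~\cite{gm20}. Here are three applications.
\begin{itemize}
\item String graphs are uniformly quasi-isometric to planar graphs~\cite{davies,cctz}. So \ref{conj} holds for all $H$ when $G$ is a string graph.
\item Graphs with no fat $K_4$-minor are quasi-isometric to $K_4$-minor-free graphs~\cite{ajkw}. So if $\mathcal C$ is any minor-closed class of $K_4$-minor-free graphs, then {\em every} graph that contains none of the excluded minors of $\mathcal C$ as a $c$-fat minor is quasi-isometric to a member of $\mathcal C$, with constants depending only on $\mathcal C$ and $c$.
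\item The coarse Kuratowski conjecture of~\cite{gp} says that graphs with no fat $K_5$ or $K_{3,3}$ are quasi-isometric to planar graphs. By \ref{cor}, it implies the corresponding statement for every minor-closed class of planar graphs.
\end{itemize}

A planar graph of large branch-width contains every small planar graph as a fat minor. So the substance of \ref{main2} is the following, which is proved in Sections~\ref{sec:rooted}--\ref{sec:target}.

\begin{thm}\label{main3}
For all $n,c,w\ge1$ there exists $C$ such that every connected planar graph $G$ of branch-width at most $w$ admits a $(C,C)$-quasi-isometry to a graph $G'$, where every minor of $G'$ with at most $n$ vertices is a $c$-fat minor of $G$.
\end{thm}

Here is the plan. We cut $G$ along closed curves that alternate between faces and short paths of $G$. Such a path is {\em slack} if we can replace it by a long path, joining the two sides of the curve, without creating a new small fat minor. We find a sparse set of slack paths whose removal leaves pieces of bounded diameter, and contract the pieces to obtain $G'$.

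Slack paths are plentiful for the following reason. Among many nested curves, two enclose graphs that behave alike. If the annulus between them is crossed by enough far-apart paths, then whatever happens inside the outer curve can be made to happen inside the inner one, and this creates the room we need.

Several ingredients are borrowed. Combining linked decompositions with a pigeonhole argument goes back to work on well-quasi-ordering~\cite{gm4,thomas,ggw}. Exchanging pieces that behave alike is the idea of protrusion replacement~\cite{meta}. Encoding paths by a potential on the faces follows Schrijver~\cite{schrijver}. Our annulus lemma~\ref{annulus} is a form of coarse Menger theorem. The disc case of that theorem is proved in~\cite{nss6}, and the cylinder case is anticipated in~\cite{nss4}. The weak versions in~\cite{bpp,liu} lose in the number of paths, which we cannot afford.

\section{Rooted graphs and tails}\label{sec:rooted}

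Until the end of Section~\ref{sec:target}, fix $n,c\ge1$, and put $\ell=3c+2$ and $d=4c+2$. A graph is {\em small} if it has at most $n$ vertices. Loops and parallel edges do not affect fat minors, and we ignore them in this section.

A {\em $k$-rooted graph} is a graph with a sequence of $k$ of its vertices, its {\em roots}, in which repetition is allowed. If $A,C$ are $k$-rooted, then $A\oplus C$ is obtained from their disjoint union by identifying their $i$th roots, for each $i$. Write $A\preceq B$ if, for every $k$-rooted graph $C$, every small $c$-fat minor of $A\oplus C$ is a $c$-fat minor of $B\oplus C$. Say $A,B$ are {\em equivalent} if $A\preceq B\preceq A$.

If $A$ is a contraction of $B$, then $A\preceq B$. Also, $\preceq$ is preserved when we glue the same graph to the roots of $A$ and $B$, identify some roots, and choose new roots among the old roots and the added vertices. Indeed, all of this can be absorbed into $C$. We call this {\em substitution}.

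Containing a given graph as a $c$-fat minor is expressible in monadic second-order logic. Every such property has finite index under gluing, by Courcelle's theorem~\cite{courcelle}. Hence:

\begin{thm}\label{finite}
For each $k$, there are only finitely many equivalence classes of $k$-rooted graphs.
\end{thm}

Let $A^{(i)}$ be obtained from $A$ by attaching a path of length $\ell$ at the $i$th root, and making its other end the $i$th root. We call this {\em adding a tail}.

\begin{thm}\label{tail}
Let $F$ be a graph with connected subgraphs $Q_1,\ldots,Q_k$, pairwise at distance more than $d$ in $F$, and let $a_j,b_j\in V(Q_j)$ for each $j$ (possibly $a_j=b_j$). Let $A$ be a $k$-rooted graph with distinct roots. Form $B$ by identifying the $j$th root of $A$ with $b_j$ for each $j$, and taking $a_1,\ldots,a_k$ as roots. If $\dist_F(a_i,b_i)\ge\ell$, then $A^{(i)}\preceq B$.
\end{thm}
\Proof
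Follow a path of $Q_i$ from $a_i$ towards $b_i$, until it first reaches a vertex $u$ with $\dist_F(u,b_i)=\ell$. Let $U$ be the subpath traversed, and let $P$ be a shortest path of $F$ from $u$ to $b_i$. Given a $k$-rooted graph $C$, let $J$ be obtained from $B\oplus C$ by contracting $U$ and each $Q_j$ with $j\ne i$. Then $J$ has a subgraph $J_0$ isomorphic to $A^{(i)}\oplus C$, with $P$ as the tail.

Consider a path of $J$ of length at most $c$, with distinct ends in $J_0$ and with no edge or internal vertex in $J_0$. It comes from a path of $F$. Since $P\cup U$ lies within distance $\ell$ of $Q_i$, and $\ell+c=d$, both ends of this path of $F$ are in $P\cup U$. Every vertex of $U$ has distance at least $\ell$ from $b_i$, so the path is no shorter than the corresponding subpath of $P$.

Thus two vertices of $J_0$ at distance at most $c$ in $J$ have the same distance in $J_0$. Hence every $c$-fat minor of $J_0$ is a $c$-fat minor of $J$, and so of $B\oplus C$. This proves \ref{tail}.\bbox

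\section{Paths across an annulus}

Let $G$ be a connected graph with at least two edges, drawn in the sphere. Place a new vertex, a {\em centre}, in each face, and join it to every corner of that face by a new edge, a {\em spoke}. The resulting drawing $\Omega$ may have parallel edges. Each of its faces is bounded by two spokes and one edge of $G$, and we call these faces {\em triangles}. Give each edge of $G$ weight $1$ and each spoke weight $M$, where $M$ is a large integer.

Let $\gamma$ be a directed cycle of $\Omega$. We write $D(\gamma)$ for the set of triangles on its left. The components of the graph obtained from $\gamma$ by deleting its centres are its {\em jumps}. They are paths of $G$, unless $\gamma$ has no centre.

Suppose that $D(\gamma_1)\subseteq D(\gamma_2)$. We call $D(\gamma_2)\setminus D(\gamma_1)$ the {\em annulus} between the two cycles; the cycles are allowed to meet. Let $\Omega(\gamma_1,\gamma_2)$ be the union of $\gamma_1,\gamma_2$ and the boundaries of the triangles in the annulus. This is a connected plane graph, whose faces are those triangles and two {\em end faces}. Let $G(\gamma_1,\gamma_2)$ be its intersection with $G$.

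A {\em slope} is an antisymmetric integer-valued function $f$ on the directed edges of $\Omega(\gamma_1,\gamma_2)$ such that:
\begin{itemize}
\item $|f(e)|$ is at most the weight of $e$, for every $e$;
\item $f$ sums to zero around every triangle of the annulus; and
\item $f(e)$ equals the weight of $e$, for every directed edge $e$ of $\gamma_1$ or $\gamma_2$.
\end{itemize}
If there is a slope, then the two cycles have the same total weight $\lambda$. There is then a map $\psi$ from the vertices of $\Omega(\gamma_1,\gamma_2)$ to $\mathbb Z/\lambda\mathbb Z$, unique up to a constant, that increases by $f(e)$ along each directed edge $e$. We say that $\gamma_1,\gamma_2$ are {\em in phase} if $\psi$ takes the same set of values on the centres of $\gamma_1$ as on the centres of $\gamma_2$.

A {\em linkage} between $\gamma_1,\gamma_2$ is a set of connected subgraphs of $G(\gamma_1,\gamma_2)$, called {\em strands}, such that:
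\begin{itemize}
\item the strands are pairwise at distance more than $d$ in $G(\gamma_1,\gamma_2)$; and
\item each strand includes exactly one jump of each cycle, and every jump of either cycle is included in a strand.
\end{itemize}

\begin{thm}\label{annulus}
Let $q_0\ge1$, let $b=2(d+2)q_0(q_0+1)$, and let $M\ge b^2+2b+2d+5$. If $\gamma_1,\gamma_2$ are in phase for some slope, and have at most $q_0$ centres each, then there is a linkage between them.
\end{thm}
\Proof
The cycles have the same number $q$ of centres. If $q\le1$, each has one jump, and the two jumps together with a shortest path of $G$ between them form a linkage. So assume that $q\ge2$.

Remove a point from each end face and pass to the universal cover. There the cycles become two-way infinite paths $\tilde\gamma_1,\tilde\gamma_2$, and $\psi$ becomes an integer-valued function that increases by $\lambda$ under the covering translation. The centres of both paths have the same values $\cdots<r_0<r_1<\cdots$. On both paths, the jump after the centre with value $r_j$ has its values in $[r_j+M,r_{j+1}-M]$.

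Let $\theta:\mathbb R\to\mathbb R$ be the continuous function that is constant on each of these intervals, has derivative $1/(2M)$ elsewhere, and satisfies $\theta(r_j)=j$. Put $\chi=\theta\circ\psi$. For a directed edge $e$ of $\Omega(\gamma_1,\gamma_2)$, let $\omega(e)$ be the increase of $\chi$ along any lift of $e$. Then $|\omega(e)|\le1/2$ for spokes, $|\omega(e)|\le1/(2M)$ for edges of $G$, and $\omega(e)=0$ for edges of jumps.

For $i=1,2$, place a {\em hub} $z_i$ in the end face bounded by $\gamma_i$, and join it to the centres of $\gamma_i$ by edges with $\omega=0$. Then contract a maximal forest in the union of the jumps, keeping loops and parallel edges. Call the resulting plane graph $\Omega^+$. The {\em gain} of a walk in $\Omega^+$ is its $\omega$-sum, minus half the number of times it uses a spoke.

\step{1}{The gain of a closed walk is an integer, and is at most zero if the walk has fewer than $2M$ edges. The $\omega$-sum of a directed cycle is at most $q$, and is zero if the cycle avoids the hubs and does not separate them.}

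\noindent The $\omega$-sum around a face is $1$ for each of the $q$ faces at $z_1$, is $-1$ for each of the $q$ faces at $z_2$, and is $0$ for all other faces. This proves the second sentence, and shows that closed walks have integral $\omega$-sum. A closed walk uses spokes an even number of times. Finally, an edge of $G$ contributes at most $1/(2M)$ to the gain, and any other edge contributes at most zero. This proves (1).

\medskip
A {\em leap} is a walk in $\Omega^+$ from a centre to a centre, consisting of a spoke, at most $d$ edges of $G$, and a spoke. A {\em tour} is a concatenation of leaps and edges incident with hubs.

\step{2}{No closed tour has positive gain.}

\noindent Take a maximal set of pairwise vertex-disjoint directed cycles that avoid the hubs, have at most $b$ edges, contain a centre, and have gain zero. Call these cycles, and the two hubs, {\em stations}. Each of the cycles has positive $\omega$-sum, and so separates the hubs. Thus the stations are linearly ordered, and each cycle separates the earlier stations from the later ones. On each station choose a function $\pi$ such that every directed subpath from $x$ to $y$ has gain $\pi(y)-\pi(x)$.

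Suppose that some closed tour has positive gain. If it meets no station, call it $Z$. Otherwise, cut it into pieces at all its visits to stations, and give a piece from $x$ to $y$ the value $\gain+\pi(x)-\pi(y)$. These values have positive sum. Regarding the pieces as edges of a digraph on the set of stations, we find a directed cycle of pieces with positive total value. Join its consecutive pieces by directed subpaths of the stations. This gives a closed walk $Z$ of positive gain that visits each station at most once, in a subpath.

The walk $Z$ meets at most two stations, since if it met three it would visit the middle one twice. Let it use spokes $2p$ times, and let $|Z|$ be its length. Within a piece, edges of $G$ come in runs of length at most $d$, and each run either ends the piece or is followed by a spoke leading to a centre. Therefore
$$|Z|\le(d+2)p+2d+4+2b.$$

Decompose $Z$ into directed cycles, counting a loop, or an edge traversed there and back, as a cycle. Call one of them {\em bad} if it has more than $b$ edges or meets a station. At most $|Z|/b+2b$ of them are bad. If a cycle $C$ of the decomposition uses spokes $2p(C)$ times, then $p(C)+\gain(C)\le q$ by (1). Hence
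$$p(C)+(q+1)\gain(C)\le q(q+1).$$
If $C$ is not bad, the left side is at most zero. To see this, note that $\gain(C)\le0$ by (1); and if $p(C)>0$ then $\gain(C)\le-1$, by the maximality of the set of stations.

Summing over $C$, and using $\gain(Z)>0$, we obtain $p\le q(q+1)(|Z|/b+2b)$. So $(d+2)p\le|Z|/2+b^2$, and hence $|Z|\le2(b^2+2b+2d+4)<2M$. This contradicts (1), and proves (2).

\medskip
Every centre can be reached from $z_1$ by a tour, since each edge of $G$ that is not in a jump lies on a triangle of the annulus. By (2), there is a maximum gain $u(x)$ of a tour from $z_1$ to a given centre $x$. For each lift $\tilde x$ of $x$, put $\varphi(\tilde x)=\chi(\tilde x)-u(x)$. Then:
\begin{itemize}
\item $\varphi$ is integer-valued, because $\chi$ is integral on the centres of $\tilde\gamma_1,\tilde\gamma_2$ and each leap uses two spokes;
\item $\varphi$ increases by $q$ under the covering translation;
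\item $\varphi$ increases by one from each centre of $\tilde\gamma_i$ to the next, because $u$ is constant on the neighbours of a hub; and
\item the values of $\varphi$ at the two ends of a lifted leap differ by at most one.
\end{itemize}
A jump of $\tilde\gamma_i$ has {\em level} $j$ if the centres before and after it have $\varphi$-values $j$ and $j+1$. Let $S_j$ be the subgraph of the cover consisting of the two jumps of level $j$, together with all lifted edges of $G$ that lie between two triangles of the lifted annulus whose centres have values $j$ and $j+1$. This is a finite graph.

After the contraction of the jumps, each vertex of $S_j$ is joined by spokes to centres with values $j$ and $j+1$. If $j<j'$ and some lifted path of $G$ of length at most $d$ joined $S_j$ to $S_{j'}$, there would be a lifted leap from value $j$ to value $j'+1$, which is impossible.

\step{3}{The two jumps of level $j$ lie in the same component of $S_j$.}

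\noindent Let $P_i$ be the one-way infinite subpath of $\tilde\gamma_i$ that precedes its jump of level $j$ and ends at the first vertex of that jump. Add, modulo two, the paths $P_1,P_2$ and the boundaries of all triangles of the lifted annulus whose centre has value at most $j$. All spokes cancel. The edges of jumps of level $j'\ne j$ cancel too, because a triangle on such an edge has a centre of value $j'$ or $j'+1$. Any other edge that survives belongs to $S_j$. So the sum is a subgraph of $S_j$, in which only the ends of $P_1,P_2$ can have odd degree, and they do unless they coincide. This proves (3).

\medskip
The projections of these components, for $0\le j<q$, form a linkage. This proves \ref{annulus}.\bbox

\section{Finding slack}

Fix $w\ge1$. Let $M$ be the least value permitted by \ref{annulus} for $q_0=w+1$, and put $W=2M(w+1)$. A cycle of weight at most $W$ has at most $q_0$ centres.

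Let $X$ be a set of triangles, and let $\overline X$ be its complement. Let $\partial X$ be the set of edges of $\Omega$ between $X$ and $\overline X$. The {\em cost} of $X$ is the total weight of $\partial X$. Let $G_X$ be the subgraph of $G$ formed by the edges of $G$ on triangles of $X$, and put $B_X=G_X\cap G_{\overline X}$. Thus $B_X$ consists of the vertices and edges of $G$ that lie on $\partial X$, and $|V(B_X)|$ is at most the cost of $X$. Every path from $G_X$ to $G_{\overline X}$ meets $B_X$.

The components of $B_X$ are the {\em ports} of $X$. Let $A_X$ be the rooted graph obtained from $G_X$ by contracting each port to a root. A port is {\em slack} if adding a tail at its root gives a rooted graph $A'$ with $A'\preceq A_X$.

\begin{thm}\label{slack}
There exists $N$, depending only on $n,c,w$, with the following property. Let $X_1\subseteq\cdots\subseteq X_N$ be sets of triangles of the same cost $\lambda\le W$, such that every $X$ with $X_1\subseteq X\subseteq X_N$ has cost at least $\lambda$. For each $i$ let $R_i$ be a port of $X_i$, and suppose that $\dist_G(R_i,R_j)>\ell$ whenever $i\ne j$. Then some $R_i$ is a slack port of $X_i$.
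\end{thm}
\Proof
We pass to a subsequence three times. Each time we use the pigeonhole principle, with a number of classes bounded in terms of $n,c,w$, so two terms will remain if $N$ is large enough.

By the max-flow min-cut theorem, there are $\lambda$ paths in the dual of $\Omega$ from $X_1$ to $\overline{X_N}$, such that the number of them crossing any edge is at most its weight. Call them {\em lines}. Each line crosses each $\partial X_i$ exactly once, outwards, and every edge of $\partial X_i$ is crossed by exactly as many lines as its weight.

Direct $\partial X_i$ with $X_i$ on its left, and partition it into directed cycles. The {\em label} of such a cycle $\gamma$ records which lines start in $D(\gamma)$ and which lines end in $D(\gamma)$. This determines the nonempty set of lines that cross $\gamma$, so different cycles of $\partial X_i$ have different labels. Pass to a subsequence in which all the $\partial X_i$ have the same set of labels. Let $\gamma_i(\sigma)$ be the cycle of $\partial X_i$ with label $\sigma$, and write $D_i(\sigma)=D(\gamma_i(\sigma))$.

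The function
$$1_{X_i}-\sum_\sigma 1_{D_i(\sigma)}\eqno(*)$$
does not change across any edge, so it is constant. Evaluating it at the start of a line shows that the constant does not depend on $i$.

\step{1}{If $i<j$, then $D_i(\sigma)\subseteq D_j(\sigma)$ for each $\sigma$, and the annuli $D_j(\sigma)\setminus D_i(\sigma)$ partition $X_j\setminus X_i$.}

\noindent Suppose that $Y=D_i(\sigma)\setminus D_j(\sigma)$ is nonempty. No line starts or ends in $Y$, but every edge of $\partial Y$ is crossed by a line. So some line enters $Y$ and later leaves it. Lines never enter $D_i(\sigma)$ or $D_j(\sigma)$, so this line crosses $\gamma_j(\sigma)$ strictly before it crosses $\gamma_i(\sigma)$. It therefore leaves $X_j$ before it leaves $X_i$, which is impossible. The second assertion now follows from $(*)$. This proves (1).

\medskip
For a directed edge $e$ of $\Omega$, let $f(e)$ be the net number of lines that cross it from left to right. For each $\sigma$, this is a slope between the first and the last of the cycles $\gamma_i(\sigma)$. Let $\psi_\sigma$ be an associated map. Pass to a subsequence in which, for each $\sigma$, the set of values of $\psi_\sigma$ on the centres of $\gamma_i(\sigma)$ does not depend on $i$. By \ref{annulus}, there is a linkage between each two consecutive cycles with the same label.

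Linkages in consecutive annuli can be concatenated. Indeed, the two graphs concerned meet only in the jumps of the middle cycle, and each of these jumps lies in a strand. So a shortest path between different concatenated strands stays in one of the two graphs.

By following the strands, we can therefore index the jumps of the cycles of each $\partial X_i$ by one set $I$, with $|I|\le W$, so that the following holds: for all $i<j$ and all $\sigma$, there is a linkage between $\gamma_i(\sigma)$ and $\gamma_j(\sigma)$ in which each strand joins two jumps with the same index.

Each port of $X_i$ is a union of jumps, so the ports define a partition of $I$. By \ref{finite}, we can choose $a<b$ such that:
\begin{itemize}
\item $X_a$ and $X_b$ define the same partition $I_1,\ldots,I_k$ of $I$;
\item $R_a$ and $R_b$ correspond to the same part, say $I_1$; and
\item $A_{X_a}$ and $A_{X_b}$ are equivalent, when their roots are ordered by this partition.
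\end{itemize}
Write $F_\sigma=G(\gamma_a(\sigma),\gamma_b(\sigma))$, let $F=\bigcup_\sigma F_\sigma$, and let $B=B_{X_a}\cup B_{X_b}$. For $1\le h\le k$, let $Q_h$ be the union of the strands between $X_a$ and $X_b$ that have index in $I_h$. This is a connected subgraph of $F$, and it includes the $h$th port of both sets.

\step{2}{$Q_1,\ldots,Q_k$ are pairwise at distance more than $d$ in $F$.}

\noindent If a vertex $v$ of $F_\sigma$ lies on neither $\gamma_a(\sigma)$ nor $\gamma_b(\sigma)$, then all triangles at $v$ are in the annulus between them. By (1), it follows that each vertex of $F$ outside $B$ belongs to only one $F_\sigma$, and that each vertex of $F_\sigma\cap B$ lies in a jump of $\gamma_a(\sigma)$ or $\gamma_b(\sigma)$.

Next we show that all jumps through a vertex $v$ of $B$ have their indices in the same part. This is clear unless $v\in V(B_{X_a}\cap B_{X_b})$. In that case there are triangles $T\in X_a$ and $T'\notin X_b$ at $v$. By $(*)$, some $D_a(\sigma)$ contains $T$ and not $T'$, and by (1) the same is true of $D_b(\sigma)$. Hence $v$ lies in a jump of $\gamma_a(\sigma)$ and in a jump of $\gamma_b(\sigma)$. These two jumps are in the same strand, so they have the same index, as required.

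Consequently every vertex of $F_\sigma\cap Q_h$ lies in a strand of $F_\sigma$ with index in $I_h$. A shortest path of $F$ joining two different $Q_h$ has no internal vertex in $B$, so it lies in one $F_\sigma$. There it joins two different strands, so its length is more than $d$. This proves (2).

\medskip
Contract the components of $B$ in $F$. The conclusion of (2) remains true. The images of $R_a,R_b$ have distance more than $\ell$, because a path of length at most $\ell$ between them cannot meet $Q_2,\ldots,Q_k$.

Now $G_{X_b}=G_{X_a}\cup F$ and $G_{X_a}\cap F=B_{X_a}$. So gluing $A_{X_a}$ to the contracted graph $F$ gives a contraction of $A_{X_b}$. By substitution and \ref{tail},
$$A_{X_b}^{(1)}\preceq A_{X_a}^{(1)}\preceq A_{X_b}.$$
Thus $R_b$ is slack. This proves \ref{slack}.\bbox

\section{Choosing where to stretch}

From now on, let $G$ have branch-width at most $w$. We use two known theorems.

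First, Seymour and Thomas~\cite{ratcatcher} proved that for a connected plane graph with at least two edges, the carving-width of the medial graph is twice the branch-width. The edges of the medial graph correspond to our spokes. So there is a tree with all degrees one or three, whose leaves are the edges of $G$, such that each tree edge displays a set of edges of $G$ whose triangles form a set of cost at most $2wM$. Split each leaf into its two triangles, each of cost $2M+1$. This gives a branch-decomposition of the cost function of width at most $W$.

Second, Geelen, Gerards and Whittle~\cite{ggw} proved that every integer-valued symmetric submodular function has a {\em linked} branch-decomposition of minimum width. Here ``linked'' means that for any two tree edges, the minimum width of an edge on the path between them, inclusive, equals the minimum value of a set separating the two sets displayed at the ends of that path.

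The cost is a cut function, so it is symmetric and submodular. Take a linked branch-decomposition of width at most $W$, delete one leaf, and root the tree at the neighbour of that leaf. For each node $t$, let $X_t$ be the set of triangles at the leaves that are descendants of $t$ (or equal to $t$). We write $B_t,A_t$ for $B_{X_t},A_{X_t}$, and speak of the cost and the ports of $t$. Every node has cost between $1$ and $W$.

If $t$ has children $t_1,t_2$, then $B_t\subseteq B_{t_1}\cup B_{t_2}$, and the {\em blocks} of $t$ are the components of $B_{t_1}\cup B_{t_2}$. If $t$ is a leaf, then $B_t$ is a single edge, and this is its only block. The blocks of a node have at most $2W$ vertices in all.

The {\em skeleton} is a multigraph whose vertices are the blocks of all the nodes; blocks of different nodes count as different. For each node $s$ with a parent $t$, and each port $R$ of $s$, the skeleton has an edge $(s,R)$ joining the block of $s$ that includes $R$ to the block of $t$ that includes $R$. We call these edges {\em links}, and say that $(s,R)$ is slack if $R$ is a slack port of $s$. The {\em span} of a subgraph of the skeleton is the diameter, measured in $G$, of the union of its blocks.

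For $v\in V(G)$, the nodes $s$ with $v\in V(B_s)$ are those for which $X_s$ contains some but not all of the triangles at $v$. Thus, if $v$ belongs to $B_s$ and $B_{s'}$, where $s'$ is a descendant of $s$, then it belongs to $B_{s''}$ for every $s''$ between them. Also, the nodes having a block that contains $v$ form a subtree, and these blocks are joined along that subtree by links whose ports contain $v$.

\begin{thm}\label{choose}
Let $m=W(W+1)$. There exists $\Delta$, depending only on $n,c,w$, such that we can designate some slack links as {\em long}, with the following properties:
\begin{itemize}
\item for each $v\in V(G)$ and each downward path of the tree, there are at most $m$ long links $(s,R)$ with $s$ on the path and $v\in V(R)$; and
\item every connected subgraph of the skeleton with no long link has span at most $\Delta$.
\end{itemize}
\end{thm}
\Proof
Initially every node is {\em active} and no link is long. For $\lambda=W,W-1,\ldots,1$ in turn, perform the following {\em round} $W+1$ times.

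\begin{quote}
Examine the active nodes $s$ of cost $\lambda$, ancestors before descendants. Let $s^*$ be the nearest proper ancestor of $s$ that is currently active. Look for a slack link $(s,R)$, not yet long, with $R$ disjoint from $B_{s^*}$; if $s^*$ does not exist, omit the last condition. If there is such a link, make one such link long and keep $s$ active. Otherwise make $s$ inactive.
\end{quote}

A node has at most $W$ ports. So after the rounds for $\lambda$, the active nodes are exactly those of cost less than $\lambda$, and after all $m$ rounds no node is active.

Suppose that $(s,R)$ and $(s',R')$ become long in the same round, where $s'$ is a proper descendant of $s$, and that $v\in V(R\cap R')$. Since $s$ stays active, the node $(s')^*$ lies between $s$ and $s'$, possibly at $s$. So $v$ belongs to $B_{(s')^*}$, contrary to the choice of $R'$. This proves the first bullet.

Every non-null connected subgraph $Y$ of the skeleton has a unique highest node with a block in $Y$. Call it the {\em top} of $Y$.

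\step{1}{For every $\delta$ there exists $\delta'$, depending only on $\delta,\ell,W$, such that every connected $Y$ of span at least $\delta'$ has a connected subgraph of span at least $\delta$, all of whose blocks are at distance more than $\ell$ from all the blocks of the top of $Y$.}

\noindent Choose vertices $u,v$ in blocks of $Y$ with $\dist_G(u,v)\ge\delta'$. The vertices in the blocks of the top of $Y$ have at most $2W$ different distances from $u$. So if $\delta'$ is large, there is a long subinterval of $[0,\delta']$ that contains none of these distances. Take a path of $Y$ from a block containing $u$ to a block containing $v$. Its consecutive blocks intersect, and each has diameter less than $2W$. So it has a subpath whose distances from $u$ run across the middle third of the subinterval and stay more than $\ell$ from its ends. This proves (1).

\medskip
Let $N$ be as in \ref{slack}. Define $K_0=1$ and $K_{r+1}=N(K_r+2)$, and put $K=K_m$. Suppose that $Y_0$ is connected, has no long link, and has sufficiently large span. By (1), there are non-null connected subgraphs $Y_0\supseteq Y_1\supseteq\cdots\supseteq Y_K$, with tops $t_0,\ldots,t_K$, such that every block of $Y_{i+1}$ is at distance more than $\ell$ from every block of $t_i$. In particular, $t_{i+1}$ is a proper descendant of $t_i$.

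For $0\le i<K$, let $I_i$ be the set of nodes on the path from $t_i$ to $t_{i+1}$, excluding $t_i$. For each $s\in I_i$, the connected graph $Y_i$ contains a link $(s,R_s)$; choose one. None of these links is long.

\step{2}{If $s\in I_i$ with $i\ge1$, and $s'$ equals $t_{i-1}$ or is an ancestor of it, then $\dist_G(R_s,B_{s'})>\ell$.}

\noindent Every path from $R_s$ to $B_{s'}$ meets $B_{t_{i-1}}$, which is included in the blocks of $t_{i-1}$. Since $R_s$ lies in a block of $Y_i$, this proves (2).

\step{3}{After $r$ rounds, any $K_r$ consecutive sets among $I_0,\ldots,I_{K-1}$ contain an active node between them.}

\noindent This is clear for $r=0$. Suppose it holds for $r$, but that some $K_{r+1}$ consecutive sets, with union $I$, contain no active node after round $r+1$. Let $\lambda$ be the cost treated in that round. Nodes of smaller cost are still active, so every node in $I$ has cost at least $\lambda$. Every node in $I$ that was active before the round has cost exactly $\lambda$.

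Divide these sets into $N$ groups of $K_r+2$ consecutive sets. From the last $K_r$ sets of each group, choose a node $s$ that was active before the round. By (2), the ports $R_s$ of the chosen nodes are pairwise at distance more than $\ell$. Since the decomposition is linked, \ref{slack} applies, and so $(s,R_s)$ is slack for some chosen $s$.

When $s$ was examined in round $r+1$, all its proper ancestors in $I$ were already inactive. So $s^*$, if it existed, was above $I$, and $R_s$ is disjoint from $B_{s^*}$ by (2). Since $(s,R_s)$ is never long, $s$ was kept active, a contradiction. This proves (3).

\medskip
For $r=m$, statement (3) contradicts the fact that no node is finally active. So the span of $Y_0$ is bounded in terms of $n,c,w$. This proves \ref{choose}.\bbox

\section{The target graph}\label{sec:target}

\noindent{\bf Proof of \ref{main3}.}\ \ If $G$ has at most one edge, take $G'$ to be a single vertex. Otherwise use the notation above, and choose the long links as in \ref{choose}. Let $G'$ be obtained from the skeleton by contracting all links that are not long. Let $G''$ be obtained in the same way, but with each long link replaced by a path of length $\ell$.

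\step{1}{Every small $c$-fat minor of $G''$ is a $c$-fat minor of $G$.}

\noindent For a node $t$, apply the construction of $G''$ to the part of the skeleton formed by the blocks of $t$ and its descendants. Root the result at the images of the blocks of $t$ that include the ports of $t$, one root for each port, and call it $S_t$. We show by induction that $S_t\preceq A_t$. If $t$ is a leaf, both are single vertices.

Let $t$ have children $t_1,t_2$. Then $S_t$ is obtained from $S_{t_1}$ and $S_{t_2}$ by adding a tail for each long link $(t_i,R)$, and then identifying the roots whose ports lie in the same block of $t$. By induction and substitution, replacing each $S_{t_i}$ by $A_{t_i}$ can only move us up in the order $\preceq$. Since the long links are slack, the same is true when we remove the tails, one at a time. What remains is $G_{X_t}$ with each block of $t$ contracted, and this is a contraction of $A_t$. So $S_t\preceq A_t$.

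When $t$ is the root of the tree, $S_t$ has underlying graph $G''$, and $A_t$ is a contraction of $G$. This proves (1).

\step{2}{Every minor $H$ of $G'$ is a $c$-fat minor of $G''$.}

\noindent Take a model of $H$ in $G'$. Each edge $e$ of $H$ corresponds to a path of length $3c+2$ in $G''$; let $\eta(e)$ be formed by its middle $c+1$ vertices. For each vertex $v$ of $H$, let $\eta(v)$ be a subdivided spanning tree of its branch set, together with the $c+1$ nearest vertices of the path of each edge at $v$. These subgraphs form a $c$-fat model. This proves (2).

\medskip
It remains to give the quasi-isometry. For each $v\in V(G)$, choose a block that contains $v$, and let $\phi(v)$ be its image in $G'$. Any two blocks containing $v$ are joined by a path of links whose ports contain $v$, and which goes up the tree and then down. By \ref{choose}, their images have distance at most $2m$ in $G'$. In particular, every vertex of $G'$ is within distance $2m$ of the image of $\phi$.

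Adjacent vertices of $G$ lie together in the block of a leaf, and so
$$\dist_{G'}(\phi(u),\phi(v))\le4m\dist_G(u,v).$$
Conversely, the blocks contracted to one vertex of $G'$ have a union of diameter at most $\Delta$ in $G$, and the unions for adjacent vertices of $G'$ intersect. Hence
$$\dist_G(u,v)\le\Delta\dist_{G'}(\phi(u),\phi(v))+\Delta.$$
Together with (1) and (2), this proves \ref{main3}.\bbox

\section{Completing the proof}

First we dispose of large branch-width.

\begin{thm}\label{grid}
For all $n,c\ge1$ there exists $w$ such that every connected planar graph $G$ of branch-width more than $w$ contains every planar graph with at most $n$ vertices as a $c$-fat minor.
\end{thm}
\Proof
Planar graphs of large branch-width have large grid minors, and every planar graph is a minor of some grid~\cite{rst}. So if $w$ is large, $G$ has a contraction $G_1$ with a large spanning grid. The grid is a subdivision of a $3$-connected graph, so it has a unique drawing. Hence every edge of $G_1$ joins two vertices of a common face of the grid. Away from the outer face, a path of length at most $c$ therefore changes each coordinate by at most $c$.

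In the central part, take every $(3c+2)$th row and column. They form a subdivided grid, and dividing its paths as in step (2) of the proof of \ref{main3} gives a $c$-fat model of a large grid in $G_1$. This proves \ref{grid}.\bbox

To make the constants linear in $c$, we use the shortcut partitions of Chang, Conroy, Le, Milenkovi\'c, Solomon and Than~\cite{shortcut}. Their theorem, applied to planar graphs, gives the following.

\begin{thm}\label{shortcut}
There is an integer $h\ge1$ such that for every $c\ge1$ and every connected planar graph $G$, there is a partition of $V(G)$ into sets inducing connected subgraphs of diameter at most $c$, with the following property. Any two vertices at distance at most $c$ in $G$ have images at distance at most $h$ when the parts are contracted.
\end{thm}

\noindent{\bf Proof of \ref{main2}.}\ \ We may assume that $n\ge6$. Then the planarity of $G'$ follows from the other conclusion, since $K_5$ and $K_{3,3}$ are not minors of $G$.

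Suppose first that $G$ is finite. We may treat its components separately, so assume it is connected. Contract the parts given by \ref{shortcut}, obtaining a planar graph $G_1$. Every $h$-fat minor of $G_1$ is a $c$-fat minor of $G$, and the contraction map is a $(c+1,c)$-quasi-isometry that does not increase distances.

Let $w$ be given by \ref{grid} for $n,h$. If $G_1$ has branch-width more than $w$, take $G'=G_1$. Otherwise apply \ref{main3} to $G_1$, with parameters $n,h,w$. In both cases, composing the maps gives a $(Cc,Cc)$-quasi-isometry, where $C$ depends only on $n$.

Now let $G$ be connected and locally finite, and fix a vertex $v_0$. Let $G_r$ be obtained by contracting each component of the graph that remains when the ball of radius $r$ about $v_0$ is deleted. Then $G_r$ is finite and planar, so the finite case gives a map $\phi_r$ to a graph $G_r'$. Take an ultraproduct of the graphs $G_r'$ along a non-principal ultrafilter. Define $\phi(v)=(\phi_r(v))_r$ for $v\in V(G)$, and let $G'$ be the component that contains the image of $\phi$.

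The distance between two given vertices is the same in $G_r$ as in $G$ for all large $r$, so $\phi$ satisfies the two distance inequalities. Each vertex $(y_r)_r$ of $G'$ is within distance $Cc$ of some $(\phi_r(v_r))_r$, where the $v_r$ are at bounded distance from $v_0$ for almost all $r$. By local finiteness, $v_r$ is the same vertex of $G$ for almost all $r$. Thus $\phi$ is a $(Cc,Cc)$-quasi-isometry.

Finally, every finite minor of $G'$ is a minor of some $G_r'$. If it has at most $n$ vertices, it is a $c$-fat minor of $G_r$, and hence of $G$. This proves \ref{main2}, and therefore \ref{main} and \ref{cor}.\bbox

We have made no attempt to estimate $C$ in terms of $n$. We also do not know whether \ref{main2} holds on every fixed surface. The argument above does not cover that case, because a graph of large branch-width on a surface need not contain every small graph that can be drawn in the surface.

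\end{document}
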